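\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\bibpunct{(}{)}{;}{a}{}{,}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Xik}{X_i^{[k]}}
\newcommand{\tXik}{\tilde X_i^{[k]}}
\newcommand{\sumi}{\sum_{i=1}^{n_k}}

\begin{document}

\begin{center}
{\Large\sc Consistency of Functional Bayes Classifiers\\[3pt]
via Square Roots of Densities}

\bigskip
Claude. Autonomous unpublished manuscript

\medskip
Short title: Square Roots and Functional Bayes Classifiers

\bigskip
{\bf ABSTRACT}
\end{center}

\noindent
Density ratio classifiers for functional data are built from kernel estimates
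whose inputs, the projection scores, are themselves estimated. Dai, M\"uller and
Yao showed that such a classifier is asymptotically as accurate as the Bayes rule
that it imitates. Their proof depends on a sharp uniform approximation theorem
for densities of estimated principal components. We give a short proof in which
that theorem is replaced by the triangle inequality. The square root of a kernel
density estimate is a Euclidean norm, and its coordinates are Lipschitz functions
of the data. Errors in the scores are therefore harmless when their mean square
is small relative to the cube of the bandwidth. The argument needs only four
moments, places no regularity conditions on the score densities, and requires no
exceptional set. It also covers the regression version of the classifier and
pre-smoothed curves. Taking square roots of the true densities gives a similarly
short proof of the accompanying theorem on perfect classification, with one of
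its assumptions removed.

\medskip
\noindent{\it Key words and phrases:}\quad Bayes risk, estimated projection
scores, functional classification, Glaeser's inequality, Hellinger distance,
kernel density estimation.

\medskip
\noindent{\bf AMS Subject Classification:} 62H30, 62G07, 62G20, 62R10

\section{Introduction}

Functional classification is the problem of deciding, on the basis of labeled
training curves, which of two populations has produced a new curve. Since
function spaces carry no analogue of Lebesgue measure, the usual route to a
Bayes rule through density estimation is not directly available. A common remedy
is to work with finitely many projections and to let their number grow with the
sample size. This has been done for nearest neighbor rules \citep{biau05} and for
linear rules \citep{dh12}, among others.

\citet{dmy16} proposed a nonparametric classifier of this type. When the two
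populations have common eigenfunctions and independent scores, the likelihood
ratio of the first $J$ scores is a product of univariate density ratios, which
they estimate by kernel methods. Their main result, Theorem~1, states that the
estimated rule and the true rule have asymptotically the same accuracy for some
sequence $J\to\infty$. Their Theorems~2 and~4 carry this over to a regression
version and to noisy curves, and their Theorem~3 gives conditions under which the
error of the true rule tends to zero. Theorem numbers and assumption labels
attributed to these authors refer to the 2016 preprint; the work was later
published as \citet{dmy17}.

The obstacle in the main result is that the eigenfunctions are estimated from
the curves that also enter the density estimates. With bandwidth $h$, a direct
Lipschitz bound on the kernel turns a score error of order $n^{-1/2}$ into a
density error of order $n^{-1/2}h^{-2}$, which need not vanish for the permitted
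bandwidths. Dai et al.\ appeal instead to Theorem~3.1 of \citet{dh10}, a uniform
approximation with remainder of smaller order than $(nh)^{-1/2}$, whose proof is
deferred to a longer version of that paper. They combine it with uniform rates
for kernel estimators and with lower bounds on the densities that keep the
logarithms under control. \citet{hr19} extend the uniform rates and the
classification results to copula models, and \citet{bg15} obtain rates for
multivariate density estimates based on estimated scores.

We show that none of these rates is needed. A nonnegative function with a bounded
second derivative has a Lipschitz square root \citep{glaeser63}. Applied to the
kernel, this fact and the triangle inequality show that estimating the scores
changes the \emph{square root} of the density estimate by
$O_P\{(nh^3)^{-1/2}\}$. The bandwidth condition of Dai et al.\ makes this
quantity tend to zero. The bound is weaker than that of \citet{dh10}, but it is
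all that classification requires, provided one compares posterior probabilities
rather than log density ratios.

We are not aware of an earlier use of Glaeser's inequality for this purpose. The
remaining ingredients are classical. They are the plug-in bound on the excess
risk \citep[Theorem~2.2]{dgl96}, the martingale argument for a growing number of
projections \citep{biau05}, and an eigenfunction perturbation bound
\citep[Lemma~4.3]{bosq00}. Consistency of products of kernel estimates, for
finitely many directly observed features, is discussed by \citet{jl95}. For
perfect classification we use Hellinger affinities of product measures, as in
\citet{kakutani48}. The connection between perfect classification and singular
measures is developed for Gaussian processes by \citet{bct18} and \citet{cd16}.
Our lower bound on the Hellinger distance is a standard consequence of the
Cauchy--Schwarz inequality; see \citet{nishiyama20} for a sharp bound in terms of
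means and variances.

The classifiers are recalled in Section~\ref{s:model} and their estimates in
Section~\ref{s:est}. Section~\ref{s:theory} contains the four theorems, numbered
as in \citet{dmy16}, together with a comparison of assumptions. The proofs are in
Appendix~\ref{app}, where Section~\ref{app:main} gives the entire proof of the
main result.

\section{Functional Bayes Classifiers}\label{s:model}

Let $X$ be a random element of $L^2(\cT)$ with $E\|X\|^2<\infty$, where $\cT$ is
a compact interval, and let $Y\in\{0,1\}$ be its label, with
$\pi_k=P(Y=k)>0$. Given $Y=k$, the curve comes from population $\Pi_k$, with mean
$\mu_k$ and covariance operator $G_k$. We write $E_k$ for expectation under
$\Pi_k$. The model of Dai et al.\ is as follows.
\begin{itemize}
\item[(A1)] There is an orthonormal basis $\{\phi_j\}_{j\ge1}$ with
$G_k\phi_j=\lambda_{jk}\phi_j$ for all $j$ and for $k=0,1$.
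\item[(A2)] Under each $\Pi_k$, the scores $\xi_j=\ip{X}{\phi_j}$ are independent
and have densities $f_{jk}$.
\end{itemize}
In particular $\lambda_{jk}>0$. The pooled operator $G=\pi_0G_0+\pi_1G_1$ has
eigenvalues $\lambda_j=\pi_0\lambda_{j0}+\pi_1\lambda_{j1}$, and the basis is
ordered so that $\lambda_1\ge\lambda_2\ge\cdots$.

Put $p_{Jk}=\pi_k\prod_{j\le J}f_{jk}(\xi_j)$. Then $p_{J0}+p_{J1}>0$ almost
surely. The criterion function and the posterior probability based on $J$ scores
are
\begin{equation}\label{eq:true}
Q_J(X)=\log\frac{p_{J1}}{p_{J0}},\qquad
\eta_J=\frac{p_{J1}}{p_{J0}+p_{J1}}=P(Y=1\mid\xi_1,\dots,\xi_J).
\end{equation}
The Bayes classifier for these scores is
$\one\{Q_J(X)\ge0\}=\one\{\eta_J\ge1/2\}$.

For a criterion function $Q$, let $\err(Q)=P(\one\{Q(X)\ge0\}\ne Y)$. If $Q$ is
estimated, this probability also averages over the training data. The smallest
error attainable from the whole curve is $\err^*=E\min(\eta,1-\eta)$, where
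$\eta=P(Y=1\mid X)$.

\section{Estimation}\label{s:est}

The training curves $\Xik$, $i=1,\dots,n_k$, are drawn from $\Pi_k$,
independently of each other and of $(X,Y)$. With $n=n_0+n_1$, we suppose that
$\hat\pi_k=n_k/n=\pi_k+O(n^{-1/2})$. This includes the case $\pi_0=\pi_1$,
$n_0=n_1$, for which Dai et al.\ state their theory.

Let $\hat G_k$ be the sample covariance operator of group $k$, with divisor
$n_k$, and let $(\hat\lambda_j,\hat\phi_j)$ be the $j$th eigenpair of
$\hat G=\hat\pi_0\hat G_0+\hat\pi_1\hat G_1$. The estimated scores are
$\hat\xi_j=\ip{X}{\hat\phi_j}$ and $\hat\xi_{ijk}=\ip{\Xik}{\hat\phi_j}$. For a
kernel $K$, define
\begin{equation}\label{eq:kde}
\hat f_{jk}(u)=\frac1{n_kh_{jk}}\sumi K\Big(\frac{u-\hat\xi_{ijk}}{h_{jk}}\Big),
\qquad h_{jk}=c_{jk}h,
\end{equation}
where $h=h(n)$ and the $c_{jk}$ are positive constants. The choice of Dai et al.\
is $c_{jk}=\lambda_{jk}^{1/2}$. Substituting
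$\hat p_{Jk}=\hat\pi_k\prod_{j\le J}\hat f_{jk}(\hat\xi_j)$ for $p_{Jk}$ in
\eqref{eq:true} gives $\hat Q_J(X)$ and $\hat\eta_J$. If
$\hat p_{J0}=\hat p_{J1}=0$, the classifier may return either label, and we set
$\hat\eta_J$ equal to that label. The estimated rule is thus
$\one\{\hat\eta_J\ge1/2\}$ in all cases.

The regression version uses a bandwidth $h_j=c_jh$ common to the two groups, for
instance with $c_j^2=(\lambda_{j0}+\lambda_{j1})/2$. Its criterion function is
\[
\hat Q_J^R(X)=\log\frac{\hat\pi_1}{\hat\pi_0}
+\sum_{j\le J}\log\frac{\hat\pi_0\hat E_j}{\hat\pi_1(1-\hat E_j)},\qquad
\hat E_j=\frac{\sum_{i=1}^{n_1}K\{(\hat\xi_j-\hat\xi_{ij1})/h_j\}}
{\sum_{k=0}^1\sumi K\{(\hat\xi_j-\hat\xi_{ijk})/h_j\}}.
\]

\section{Theoretical Results}\label{s:theory}

We begin with fully observed curves. Each primed assumption below is implied by
the assumption of Dai et al.\ that has the same number.
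\begin{itemize}
\item[(B1$'$)] $E\|X\|^4<\infty$.
\item[(B3$'$)] The pooled eigenvalues $\lambda_j$ are distinct.
\item[(B4$'$)] $K$ is a bounded symmetric probability density with a bounded
second derivative, $h\to0$, and $nh^3\to\infty$.
\end{itemize}
Indeed, their (B1) bounds $\sup_tE|X(t)|^C$ for all large $C$, and
$E\|X\|^4\le|\cT|^2\sup_tEX(t)^4$. Their (B3) contains (B3$'$). Their (B4)
requires a symmetric, compactly supported density $K$ with two bounded
derivatives, as well as $h=O(n^{-\delta})$ and $\liminf n^{1-\delta}h^3>0$ for
some $\delta>0$. We do not use their H\"older condition on $X$, their moment
condition (B2), their smoothness conditions on the score densities, or their
lower bound (B5) on these densities. The Gaussian kernel satisfies (B4$'$).

\begin{Theorem}\label{thm:main}
Under (A1), (A2), (B1$'$), (B3$'$) and (B4$'$), there is a sequence
$J^*(n)\to\infty$ with the following property. If $J=J(n)\to\infty$ and
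$J(n)\le J^*(n)$, then $\err(\hat Q_J)\to\err^*$ and $\err(Q_J)\to\err^*$. In
particular,
\begin{equation}\label{eq:equiv}
P(\one\{\hat Q_J(X)\ge0\}=Y)-P(\one\{Q_J(X)\ge0\}=Y)\to0 .
\end{equation}
\end{Theorem}

Theorem~1 of Dai et al.\ asserts that, for each $\epsilon>0$, \eqref{eq:equiv}
holds for some $J=J(n,\epsilon)\to\infty$ after both events are intersected with
a suitable set $S$ with $P(S)>1-\epsilon$. It follows from
Theorem~\ref{thm:main} by taking $S$ to be the whole sample space. As in their
result, the sequence depends on the unknown distribution, and no rate of growth
is claimed.

The proof shows that $\hat\eta_J$ and $\eta_J$ both converge to $\eta$ in mean.
Hence the probability that the two rules disagree and $\eta\ne1/2$ tends to zero.
Where $\eta=1/2$ both decisions are optimal. This is one reason to avoid log
ratios: closeness of $\hat Q_J$ and $Q_J$ does not force their signs to agree
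when $Q_J$ is at or near zero.

\begin{Theorem}\label{thm:reg}
Theorem~\ref{thm:main} remains true with $\hat Q_J^R$ in place of $\hat Q_J$.
\end{Theorem}

We turn to perfect classification, meaning that $\err(Q_J)\to0$ as $J\to\infty$.
Write $\mu_{jk}=E_k\xi_j$ and
\[
m_j=\frac{\mu_{j1}-\mu_{j0}}{\lambda_{j0}^{1/2}},\qquad
r_j=\frac{\lambda_{j0}}{\lambda_{j1}},\qquad
H_j=\Big\{\int\big(f_{j1}^{1/2}-f_{j0}^{1/2}\big)^2\Big\}^{1/2}.
\]
Of the two additional conditions imposed by Dai et al., only the second is
needed.
\begin{itemize}
\item[(C2)] $\sup_{j,k}E_k(\xi_j-\mu_{jk})^4/\lambda_{jk}^2<\infty$.
\end{itemize}

\begin{Theorem}\label{thm:perfect}
Under (A1) and (A2),
\begin{equation}\label{eq:hell}
\err(Q_J)\le\exp\Big(-\frac12\sum_{j\le J}H_j^2\Big).
\end{equation}
If in addition (C2) holds, and $\sum_jm_j^2=\infty$ or $\sum_j(r_j-1)^2=\infty$,
then $\sum_jH_j^2=\infty$ and perfect classification occurs.
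\end{Theorem}

Thus their condition (C1), a uniform bound on the standardized score densities,
can be dropped. When the assumptions of Theorems~\ref{thm:main}
and~\ref{thm:perfect} all hold, $\err^*=0$ and the error of the estimated
classifier also tends to zero.

The bound \eqref{eq:hell} also explains their example in which the scores are
Laplace in one group and normal in the other, with matching means and variances.
The Hellinger distance $H_j$ is unchanged by a common change of scale. It is
therefore a positive constant in that example, and the error decays exponentially
in $J$.

Finally, suppose that the training curves are seen only through
\[
W_{ikl}=\Xik(t_{ikl})+\varepsilon_{ikl},\qquad l=1,\dots,m_{ik},
\]
where the errors have mean zero and bounded variance, and are independent of each
other and of all curves and labels. Let $\tXik$ be the local linear smooth of
these data, with bandwidth $w_{ik}$ and a symmetric density $K_0$ as kernel. Let
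$\tilde G$, $\tilde\phi_j$ and $\tilde Q_J$ be defined as in
Section~\ref{s:est}, but from the $\tXik$. We use the following parts of the
sampling assumptions of Dai et al.
\begin{itemize}
\item[(D1)] The paths of $X$ are twice continuously differentiable, and
$E\|X''\|^2<\infty$.
\item[(D2)] The point $t_{ikl}$ is the $l/(m_{ik}+1)$ quantile of a design
density on $\cT$. The design densities are uniformly bounded above and away from
zero.
\item[(D3)] $K_0$ is continuous and compactly supported. For some $w=w(n)$, the
ratios $w_{ik}/w$ are uniformly bounded above and away from zero.
\item[(D4)] With $m=\min_{i,k}m_{ik}$, we have $w\asymp m^{-1/5}$ and
$mh^5\to\infty$.
\end{itemize}

\begin{Theorem}\label{thm:smooth}
If (D1)--(D4) are added to its assumptions, Theorem~\ref{thm:main} remains true
with $\tilde Q_J$ in place of $\hat Q_J$.
\end{Theorem}

The smoother enters the proof only through the bound
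\begin{equation}\label{eq:rho}
\rho_n^2:=\frac1n\sum_{k=0}^1\sumi\|\tXik-\Xik\|^2=o_P(h^3).
\end{equation}
Any other method of recovering the training curves that satisfies \eqref{eq:rho}
may be used instead.

\appendix
\section{Technical Arguments}\label{app}

Besides elementary inequalities, we use three textbook facts.
\begin{itemize}
\item[(i)] Weyl's inequality: the $j$th largest eigenvalues of two compact
nonnegative operators differ by at most the operator norm of their difference.
\item[(ii)] Continuity of translation: if $f$ is integrable, then
$\int|f(u-t)-f(u)|\dd u\to0$ as $t\to0$.
\item[(iii)] L\'evy's martingale theorem: for integrable $Y$,
$E(Y\mid\xi_1,\dots,\xi_J)\to E(Y\mid\xi_1,\xi_2,\dots)$ in mean.
\end{itemize}
For operators, $\|\cdot\|$ denotes the operator norm.

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

The first lemma is deterministic, so the dependence among the estimated scores
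plays no role.

\begin{Lemma}\label{lem:root}
Let $K\ge0$ satisfy $|K''|\le2L^2$, where $L>0$. For $b>0$ and real numbers
$u_1,\dots,u_N$ and $v_1,\dots,v_N$,
\[
\bigg|\Big\{\frac1{Nb}\sum_{i=1}^NK\Big(\frac{u_i}b\Big)\Big\}^{1/2}
-\Big\{\frac1{Nb}\sum_{i=1}^NK\Big(\frac{v_i}b\Big)\Big\}^{1/2}\bigg|
\le L\Big\{\frac1{Nb^3}\sum_{i=1}^N(u_i-v_i)^2\Big\}^{1/2}.
\]
\end{Lemma}

\begin{proof}
Taylor's formula gives $0\le K(z+t)\le K(z)+K'(z)t+L^2t^2$ for all $z$ and $t$.
The quadratic in $t$ is nonnegative, so $|K'(z)|\le2LK(z)^{1/2}$, which is
Glaeser's inequality. Hence $K(z+t)\le\{K(z)^{1/2}+L|t|\}^2$, that is, $K^{1/2}$
is Lipschitz with constant $L$. Now apply the triangle inequality in
$\mathbb R^N$ to the vectors with coordinates $K(u_i/b)^{1/2}$ and
$K(v_i/b)^{1/2}$.
\end{proof}

\begin{Lemma}\label{lem:dens}
Under the assumptions of Theorem~\ref{thm:main},
$\hat f_{jk}(\hat\xi_j)\to f_{jk}(\xi_j)$ in probability for each fixed $j$ and
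$k$.
\end{Lemma}

\begin{proof}
\emph{Eigenfunctions.} With $Z_i=\Xik-\mu_k$, we have
$\hat G_k=n_k^{-1}\sum_iZ_i\otimes Z_i-\bar Z\otimes\bar Z$. The first term is an
average of independent operators with mean $G_k$, so its mean squared
Hilbert--Schmidt distance from $G_k$ is at most $E\|Z_1\|^4/n_k$. The second has
expected norm $E\|Z_1\|^2/n_k$. Thus $\Delta=\|\hat G-G\|=O_P(n^{-1/2})$.

By (i), the vector
$(G-\lambda_j)\hat\phi_j=(G-\hat G)\hat\phi_j+(\hat\lambda_j-\lambda_j)\hat\phi_j$
has norm at most $2\Delta$. Expanding $\hat\phi_j$ in the basis $\{\phi_l\}$
shows that its squared norm is at least $\gamma_j^2(1-a^2)$, where
$a=\ip{\hat\phi_j}{\phi_j}$ and
$\gamma_j=\inf_{l\ne j}|\lambda_l-\lambda_j|>0$. Since $K$ is symmetric,
$\hat f_{jk}(\hat\xi_j)$ does not depend on the sign of $\hat\phi_j$, and we may
take $a\ge0$. Then
\begin{equation}\label{eq:pert}
\|\hat\phi_j-\phi_j\|^2=2(1-a)\le2(1-a^2)\le8\Delta^2/\gamma_j^2 .
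\end{equation}

\emph{Estimated versus true scores.} Put $b=h_{jk}$, and let $\bar f$ be the
estimate \eqref{eq:kde} computed from the true scores $\ip{\Xik}{\phi_j}$.
Lemma~\ref{lem:root}, with $u_i=\ip{X-\Xik}{\hat\phi_j}$ and
$v_i=\ip{X-\Xik}{\phi_j}$, gives
\begin{equation}\label{eq:key}
\big|\hat f_{jk}(\hat\xi_j)^{1/2}-\bar f(\xi_j)^{1/2}\big|
\le\frac{L\|\hat\phi_j-\phi_j\|}{b^{3/2}}
\Big(\frac1{n_k}\sumi\|X-\Xik\|^2\Big)^{1/2}
=O_P\{(nh^3)^{-1/2}\}=o_P(1).
\end{equation}

\emph{True scores.} It remains to show that $\bar f(\xi_j)\to f_{jk}(\xi_j)$ in
probability. Let $f_b(u)=\int K(z)f_{jk}(u-bz)\dd z$. By (ii) and dominated
convergence, $\int|f_b-f_{jk}|\to0$. Because $\xi_j$ has a density, it follows
that $f_b(\xi_j)\to f_{jk}(\xi_j)$ in probability. Given $X$, the variable
$\bar f(\xi_j)$ has mean $f_b(\xi_j)$ and variance at most
$(\sup K)f_b(\xi_j)/(n_kb)=o_P(1)$. The conditional Chebyshev inequality
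completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For fixed $J$, Lemma~\ref{lem:dens} gives $\hat p_{Jk}\to p_{Jk}$ in probability.
Since $p_{J0}+p_{J1}>0$ almost surely, $\hat\eta_J\to\eta_J$ in probability, and
by boundedness also in mean. Choose $\nu_1<\nu_2<\cdots$ such that
\[
\max_{J\le l}E|\hat\eta_J-\eta_J|\le1/l\qquad\text{for all }n\ge\nu_l,
\]
and set $J^*(n)=l$ for $\nu_l\le n<\nu_{l+1}$. The scores determine $X$, so
$E|\eta_J-\eta|\to0$ as $J\to\infty$ by (iii). Therefore both $\hat\eta_J$ and
$\eta_J$ converge to $\eta$ in mean whenever $J\to\infty$ with $J\le J^*(n)$.

Let $\zeta$ be any function of $X$ and the training data with values in $[0,1]$,
and let $D$ be the event $\one\{\zeta\ge1/2\}\ne\one\{\eta\ge1/2\}$. Given $X$
and the training data, $Y=1$ with probability $\eta$. On $D$, the point $1/2$
lies between $\zeta$ and $\eta$. Hence
\[
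0\le P(\one\{\zeta\ge1/2\}\ne Y)-\err^*=E(|2\eta-1|\one_D)\le2E|\zeta-\eta| .
\]
Taking $\zeta=\hat\eta_J$ and $\zeta=\eta_J$ proves the theorem.
\end{proof}

Two variants need no new argument. First, $c_{jk}$ may be replaced by an estimate
$\hat c_{jk}=c_{jk}+O_P(n^{-1/2})$, such as
$\ip{\hat G_k\hat\phi_j}{\hat\phi_j}^{1/2}$ when $c_{jk}=\lambda_{jk}^{1/2}$. Up
to a factor tending to one, this replaces $\hat\phi_j$ by
$(c_{jk}/\hat c_{jk})\hat\phi_j$ in \eqref{eq:key}. Second, suppose that the
$\phi_j$ span only a closed subspace $V$, with $G_0=G_1=0$ on $V^\perp$. The
centered curves then lie in $V$ almost surely, and the $\hat\phi_j$ can be taken
in $V$. Projecting all curves onto $V$ changes neither classifier, so
\eqref{eq:equiv} still holds.

\subsection{Proof of Theorem~\ref{thm:reg}}

\begin{proof}
As Dai et al.\ observe, the choice $c_{j0}=c_{j1}=c_j$ in \eqref{eq:kde} gives
\[
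\frac{\hat\pi_0\hat E_j}{\hat\pi_1(1-\hat E_j)}
=\frac{\hat f_{j1}(\hat\xi_j)}{\hat f_{j0}(\hat\xi_j)} .
\]
For these constants $\hat Q_J^R=\hat Q_J$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:perfect}}

\begin{proof}
The minimum of two nonnegative numbers is at most their geometric mean, so
\[
\err(Q_J)=\int_{\mathbb R^J}\min_{k=0,1}
\Big\{\pi_k\prod_{j\le J}f_{jk}(u_j)\Big\}\dd u
\le\prod_{j\le J}\int(f_{j0}f_{j1})^{1/2}
=\prod_{j\le J}\Big(1-\frac{H_j^2}2\Big).
\]
This implies \eqref{eq:hell}.

For a square integrable function $T$ of $\xi_j$, factor $f_{j1}-f_{j0}$ as a
difference of squares and apply the Cauchy--Schwarz inequality to obtain
\begin{equation}\label{eq:cs}
|E_1T-E_0T|\le H_j\big\{(E_0T^2)^{1/2}+(E_1T^2)^{1/2}\big\}.
\end{equation}
Put $d_j=\mu_{j1}-\mu_{j0}$, $s_j^2=\lambda_{j0}+\lambda_{j1}+d_j^2$ and
$U=\xi_j-(\mu_{j0}+\mu_{j1})/2$. Then $E_kU^2=\lambda_{jk}+d_j^2/4\le s_j^2$, and
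(C2) gives $E_kU^4\le C^2s_j^4$ with $C$ independent of $j$. The choices $T=U$
and $T=U^2$ in \eqref{eq:cs} yield
\begin{equation}\label{eq:mom}
|d_j|\le2s_jH_j,\qquad|\lambda_{j1}-\lambda_{j0}|\le2Cs_j^2H_j .
\end{equation}
Suppose that $\sum_jH_j^2<\infty$. Then $H_j\to0$, so \eqref{eq:mom} and the
definition of $s_j$ force $\lambda_{jk}/s_j^2\to1/2$ for $k=0,1$. Using
\eqref{eq:mom} again, $m_j=O(H_j)$ and $r_j-1=O(H_j)$. Both $\sum_jm_j^2$ and
$\sum_j(r_j-1)^2$ are then finite, contrary to the hypothesis.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

We first verify \eqref{eq:rho} by the usual bias and variance calculation for
local linear smoothers; compare \citet[Section~1.6]{tsybakov09}.

\begin{Lemma}\label{lem:loclin}
Under (D1)--(D4), $E\|\tXik-\Xik\|^2=O(m^{-4/5})$ uniformly in $i$ and $k$.
\end{Lemma}

\begin{proof}
Fix a curve $x=\Xik$ and write $N=m_{ik}$, $v=w_{ik}$ and $t_l=t_{ikl}$. Then
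$v\to0$ and $Nv\to\infty$ uniformly. Let $K_0$ be supported in $[-A,A]$. For
$t\in\cT$ put $z_l=(t_l-t)/v$. The smoother is $\sum_la_l(t)W_{ikl}$, where
\[
a_l(t)=\frac{K_0(z_l)}{Nv}(1,0)B(t)^{-1}(1,z_l)^\top,\qquad
B(t)=\frac1{Nv}\sum_lK_0(z_l)(1,z_l)^\top(1,z_l).
\]
By (D2), the spacings of the $z_l$ are of exact order $1/(Nv)$. For large $n$,
these points fill at least one of $[-A,0]$ and $[0,A]$ up to that spacing, and
each of the two contains a fixed interval on which $K_0$ is bounded away from
zero. Comparison with an integral shows that the smallest eigenvalue of $B(t)$ is
uniformly bounded away from zero. Thus the weights are $O\{1/(Nv)\}$, and only
the $O(Nv)$ weights with $|t_l-t|\le Av$ can be nonzero.

The noise therefore contributes variance $O\{1/(Nv)\}$. Since $\sum_la_l(t)=1$
and $\sum_la_l(t)(t_l-t)=0$, Taylor's formula and the Cauchy--Schwarz inequality
give
\[
\Big\{\sum_la_l(t)x(t_l)-x(t)\Big\}^2
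\le Cv^3\int_{s\in\cT,\,|s-t|\le Av}x''(s)^2\dd s .
\]
Integrating over $t$ and taking expectations, we obtain the bound
$O\{w^4+1/(mw)\}=O(m^{-4/5})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By (D4), $m^{-4/5}=o(h^4)$, so Lemma~\ref{lem:loclin} implies \eqref{eq:rho}.
Centering the errors $\tXik-\Xik$ within groups does not increase the sum of
their squared norms. Expanding $\tilde G$ and using the Cauchy--Schwarz
inequality, we find that
\[
\|\tilde G-\hat G\|\le\rho_n^2+2\rho_n(\operatorname{tr}\hat G)^{1/2}
=o_P(h^{3/2}).
\]
Also $\|\hat G-G\|=O_P(n^{-1/2})=o_P(h^{3/2})$. The bound \eqref{eq:pert} applies
equally to $\tilde G$, and gives $\|\tilde\phi_j-\phi_j\|=o_P(h^{3/2})$.

Now use Lemma~\ref{lem:root} with $u_i=\ip{X-\tXik}{\tilde\phi_j}$ and
$v_i=\ip{X-\Xik}{\phi_j}$. We have
\[
|u_i-v_i|\le\|\tXik-\Xik\|+\|X-\Xik\|\,\|\tilde\phi_j-\phi_j\|,
\]
so that $n_k^{-1}\sum_i(u_i-v_i)^2=o_P(h^3)$. The left side of \eqref{eq:key},
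formed from the smoothed curves, is again $o_P(1)$. The rest of
Section~\ref{app:main} applies verbatim, with the measurement errors counted as
part of the training data.
\end{proof}

\end{document}
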